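\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Optimal error bounds and Borel summability for Bessel function expansions at a coalescing turning point and double pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
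Solutions of $d^2w/dz^2=\{u^2f(\alpha,z)+g(z)\}w$ are considered for large $u$, when a simple turning point coalesces with a double pole as $\alpha\to0$. Dunster recently expressed three recessive solutions in terms of Bessel functions and two analytic coefficient functions, which have Poincar\'e expansions for $0\le\alpha\le\alpha_0$. His theorem is extended here to all complex $\alpha$, and its connection coefficient is shown to be exactly $1$. For every $n$, the error at order $n$ is bounded by $K(n+1)^c\,n!/(2du)^n$, where $d$ is the distance to the boundary in the Liouville--Green variable and the constants do not involve $\alpha$. When the domain is a strip in that variable, the expansions are Borel summable, and they satisfy a bound with numerical constants whose order in $n$ is attained. Conversely, for every equation the growth rate of the coefficients is fixed by the nearest singularity that is not apparent. Associated Legendre functions serve as an example.
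\end{abstract}

\section{Introduction}

This paper concerns the behavior for large $u$ of solutions of
\begin{equation}\label{ode}
\frac{d^2w}{dz^2}=\{u^2f(\alpha,z)+g(z)\}w
\end{equation}
in a complex domain containing a regular singularity $z=0$ and one simple turning point $z=z_t$. The functions $z^2f$ and $z^2g$ are analytic, with values $\frac14\alpha^2$ and $-\frac14$ at $z=0$. The exponents there are thus $\frac12\pm\frac12\mu$, with $\mu=u\alpha$. When $\alpha=0$ the two critical points merge into a simple pole of $f$.

The transformation of Boyd and Dunster \cite{BD} is
\begin{equation}\label{liou}
f(\alpha,z)\Big(\frac{dz}{d\zeta}\Big)^2=\frac{\alpha^2-\zeta}{4\zeta^2},\qquad
w=\Big(\frac{\zeta-\alpha^2}{f(\alpha,z)}\Big)^{1/4}y,
\end{equation}
where $z=0,z_t$ correspond to $\zeta=0,\alpha^2$. It takes \eqref{ode} into
\begin{equation}\label{eqy}
\vartheta^2y=\{u^2(\alpha^2-\zeta)+4\zeta\tilde\psi(\zeta)\}y,\qquad \vartheta=2\zeta\frac{d}{d\zeta},
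\end{equation}
with $\tilde\psi$ analytic at both points; see also \cite[\S1]{D25}. We start from \eqref{eqy}. The parameter $\alpha$ is any complex number, and $\tilde\psi$ may depend on it in any way. If $\tilde\psi=0$, the solutions are the cylinder functions $Y=\mathcal C_\mu(u\zeta^{1/2})$. In general one seeks solutions
\begin{equation}\label{form}
y=A(u,\zeta)\,Y+u^{-2}B(u,\zeta)\,\vartheta Y .
\end{equation}

Expansions of this form were obtained for real $\mu$ in \cite{BD}, and for imaginary $\mu$ in \cite{D90}. Their error bounds involve auxiliary functions and variations of coefficients given by nested integrals. Recently Dunster \cite[Thm.~4.2]{D25} treated $A$ and $B$ as exact functions, for $u>0$ and $0\le\alpha\le\alpha_0$. His theorem concerns a solution $w^{(0)}$ recessive at the pole, and solutions $w^{(1,2)}$ recessive at $\zeta=-\infty\pm i0$. It states that
\begin{equation}\label{gamma}
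w^{(0)}=w^{(1)}+\gamma w^{(2)},\qquad \gamma=1+\cO(u^{-n})\ \text{ for each }n,
\end{equation}
and that one analytic pair $A,B$ represents all three terms. After division by a common factor depending on $u$, this pair has uniform Poincar\'e expansions $\sum\mathrm A_su^{-2s}$ and $\sum\mathrm B_su^{-2s}$ with readily computed coefficients.

The proof in \cite{D25} reaches the critical points from a circular annulus, for which $\alpha$ may have to be small. It does not estimate the dependence of the remainders on the number of terms. The value $\gamma=1$ was found for Legendre functions in \cite{D25}, and for Whittaker functions in \cite{D26}, from their known connection formulas.

More is known when critical points do not coalesce. Liouville--Green (LG) expansions are Borel summable away from Stokes curves \cite{DLS,N}, and Nemes \cite{N} gives factorial error bounds for them. For an isolated simple pole or turning point see \cite{D04,KK}, and for computable bounds in the Airy case see \cite{DGS}. We are not aware of summability results or sharp factorial bounds that persist through the coalescence in \eqref{ode}. We prove the following.
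\begin{enumerate}
\item For every complex $\alpha$, $\gamma=1$ identically. The recessive solutions may also be based at finite points, so that the domain need not reach another singularity.
\item The error at order $n$ is at most $K(n+1)^c\,n!/(2du)^n$ for all $n$, uniformly in $\alpha\in\mathbb C$. Here $d$ is the LG distance to the boundary. Optimal truncation therefore gives the error $e^{-2du}$, up to a power of $du$.
\item In a strip the expansions are Borel summable to the exact coefficient functions. The factor $(n+1)^c\,n!$ can then be replaced by $(n-2)!$, with numerical constants, and this order is attained.
\item The rate $2d$ is optimal for each individual equation: only apparent singularities can be passed without loss. Also, the assumption in \cite{D25} that $\tilde\psi$ is regular in a certain pear-shaped region about the pole is necessary, up to poles.
\end{enumerate}
We do not determine the best exponent $c$ for a general domain.

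The paper is arranged as follows. Section~\ref{s:LG} constructs the LG solutions and the exact coefficient functions. Section~\ref{s:rec} estimates the operator that generates both the coefficients and the remainders. The main results are in Section~\ref{s:main} and the converses in Section~\ref{s:conv}. Section~\ref{s:leg} applies them to associated Legendre functions.

\section{LG solutions}\label{s:LG}

Let
\begin{equation}\label{xi}
\beta=(\alpha^2-\zeta)^{1/2},\qquad \xi=\beta-\alpha\operatorname{arctanh}(\alpha/\beta),\qquad d\xi=\frac{\beta\,d\zeta}{2\zeta}.
\end{equation}
This is the LG variable of \cite{D25}, shifted by $\frac12\alpha\pi i$ so as to be odd in $\beta$. Primes denote $d/d\xi$, so that $\vartheta y=\beta y'$. Put
\[
p=\frac{\beta'}{2\beta},\qquad \phi=\frac{4\zeta\tilde\psi}{\beta^2},\qquad \hat\psi=p'+p^2,\qquad \psi=\hat\psi+\phi .
\]
Then $W=\beta^{1/2}y$ satisfies
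\begin{equation}\label{eqW}
W''=(u^2+\psi)W .
\end{equation}
Let $S$ be the segment with endpoints $\pm\frac12\alpha\pi i$, and let $\rho=\dist(\xi,S)$. All uniformity in $\alpha$ will come from the following representation.

\begin{lemma}\label{l:map}
The inverse function $\beta(\xi)\sim\xi$ continues from infinity to an odd, univalent, zero-free function on $\mathbb C\setminus S$. The values omitted by $\zeta=\alpha^2-\beta^2$ form a compact set $\Delta_0$ containing $0$ and $\alpha^2$. There is a probability measure $\varpi$ on $S$ such that
\begin{equation}\label{herg}
p(\xi)=\frac12\int_S\frac{d\varpi(t)}{\xi-t}.
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha=0$ then $\beta=\xi$. Otherwise, by homogeneity, take $\alpha=i$. Then $S=[-\frac12\pi,\frac12\pi]$, and $\xi=\frac12\pi+\beta-\arctan\beta$ in the first quadrant of the $\beta$ plane. As a function of $\zeta$ this is a Schwarz--Christoffel map. Its image is the first quadrant together with the half-strip $0<\Re\xi<\frac12\pi$, $\Im\xi\le0$. The half-strip corresponds to one half of $\Delta_0$, and reflection in the axes gives the first two assertions.

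On the ray $\beta=re^{i\theta}$, $0<\theta<\frac12\pi$, we have
\[
r\frac{\partial\,\Im\xi}{\partial r}=\Im\frac1{2p}=\frac{r^3(\sin3\theta+r^2\sin\theta)}{|1+\beta^2|^2}.
\]
If this is nonpositive for some $r$, it is so for all smaller $r$, and then $\Im\xi\le0$. Hence, using symmetry, $\Im p\le0$ when $\Im\xi>0$. Since $p$ is real on $\mathbb R\setminus S$ and $p\sim1/(2\xi)$, the Herglotz representation gives \eqref{herg}.
\end{proof}

For $\alpha>0$ the set $\Delta_0$ is the pear-shaped region so named in \cite{D25}. From \eqref{herg} we have $\ln|\beta|=\int\ln|\xi-t|\,d\varpi$ and
\[
\hat\psi=-\frac14\int\frac{d\varpi}{(\xi-t)^2}-\frac14\int\Big(\frac1{\xi-t}-2p\Big)^2d\varpi .
\]
The last integral is bounded by a variance. Thus $|p'|$ and $|\hat\psi|$ are at most $\frac12\int|\xi-t|^{-2}d\varpi$, and
\begin{equation}\label{pb}
|\beta|\ge\rho,\qquad |p|\le\frac1{2\rho},\qquad \int|p'\,d\xi|\le\frac{\pi}{2h},\qquad \int|\hat\psi\,d\xi|\le\frac\pi{2h}.
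\end{equation}
Here the integrals are taken along any line segment, finite or infinite, on which $\rho\ge h$.

\begin{definition}\label{d:Z}
Let $\xi_0$ be a point of $S$ with largest real part. Let $\xi_1$ lie horizontally to its right, possibly at infinity. Let $\Xi=-\Xi$ be an open set containing $S\cup[\xi_0,\xi_1)\cup(-\xi_1,-\xi_0]$, each point of which is joined to this union by a vertical segment in $\Xi$. Put $Z=\Delta_0\cup\zeta(\Xi\setminus S)$, a simply connected domain. We assume that $\tilde\psi$ is analytic in $Z$ and that
\begin{equation}\label{M}
\int|\phi\,d\xi|\le M\quad\text{along every line segment in }\Xi\setminus S .
\end{equation}
\end{definition}

The setting of \cite{D25} is $\alpha\ge0$, $\xi_0=0$, $\xi_1=+\infty$. Condition \eqref{M} is a uniform form of the usual convergence assumption on the first error-control integral. It holds, for example, if $(1+|\zeta|)^a\tilde\psi$ is bounded in $Z$ for some $a>\frac12$.

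Consider $F=a(\zeta)+\beta b(\zeta)$ with $a,b$ analytic in $Z$. This is an analytic function of $\beta$, and also of $\xi\in\Xi\setminus S$. By Lemma~\ref{l:map}, a bound for $|F|$ on a Jordan curve surrounding $S$ holds inside that curve and on $\Delta_0$. We refer to this as the maximum principle; it replaces the annulus argument of \cite{D25}. Bounds on sets of $\zeta$ are always meant for both signs of $\beta$. The curves we use are the boundaries of the open rectangles $\Pi_\epsilon\supset S$, whose sides are parallel or perpendicular to $S$ and at distance $\epsilon$ from it.

We begin with the Bessel approximants
\[
Y_1=i(\tfrac12\pi u)^{1/2}e^{\mu\pi i/2}H^{(1)}_\mu(u\zeta^{1/2}),\qquad
Y_2=(\tfrac12\pi u)^{1/2}e^{-\mu\pi i/2}H^{(2)}_\mu(u\zeta^{1/2}),
\]
with branches such that $\beta\sim-i\zeta^{1/2}$ below $S$. Then $Y_{1,2}\sim\beta^{-1/2}e^{\mp u\xi}$ as $\Re\xi\to\pm\infty$ \cite[\S10.17]{DLMF}. The matrix
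\begin{equation}\label{G}
G=\beta^{1/2}\begin{pmatrix}Y_1&Y_2\\Y_1'/u&Y_2'/u\end{pmatrix}\diag(e^{u\xi},e^{-u\xi})
\end{equation}
has determinant $2$, by \cite[Eq.~10.5.5]{DLMF}.

Call a path progressive if it passes from right to left below $S$ with $\Re(u\xi)$ nonincreasing. On an infinite progressive path, as in \cite[Chap.~6]{O},
\begin{equation}\label{volt}
G_{11}(\xi)=1+\frac1{2u}\int_\xi^{\infty}\{1-e^{2u(\xi-t)}\}\hat\psi(t)G_{11}(t)\,dt .
\end{equation}
Hence $|G_{11}|$ and $|G_{11}-G_{11}'/u|$ are at most $\eta=\exp(|u|^{-1}\int|\hat\psi\,d\xi|)$. The same is true of $|G_{12}|$ and $|G_{12}+G_{12}'/u|$. In the spectral norm, $\kappa=\|G\|\,\|G^{-1}\|$ therefore satisfies
\begin{equation}\label{kappa}
\kappa+\frac1\kappa=\frac12\sum|G_{ij}|^2\le\eta^2\Big\{1+\Big(1+\frac1{2|u|\rho}\Big)^2\Big\}.
\end{equation}

Next let $y_{1,2}$ be the solutions of \eqref{eqy} for which
\begin{equation}\label{rec}
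y_{1,2}-Y_{1,2}\ \text{ and }\ y_{1,2}'-Y_{1,2}'\ \text{ are }\ o(\beta^{-1/2}e^{\mp u\xi})\qquad(\xi\to\pm\xi_1).
\end{equation}
Write the matrix \eqref{G} formed from $y_1,y_2$ as $GN$. By variation of parameters, the conditions on $y_1$ are equivalent to
\[
\binom{N_{11}}{N_{21}}=\binom10+\frac1{2u}\int_\xi^{\xi_1}\binom{G_{12}}{-e^{2u(\xi-t)}G_{11}}(G_{11}N_{11}+G_{12}N_{21})\,\phi\,dt ,
\]
and similarly for $y_2$. So these solutions exist, are unique, and are continuous in $u$. On a progressive path from $\xi_1$ to $-\xi_1$,
\begin{equation}\label{N}
|N_{11}-1|+|N_{21}|,\quad |N_{12}|+|N_{22}-1|\ \le\ \exp\Big(\frac{\eta^2}{|u|}\int|\phi\,d\xi|\Big)-1 .
\end{equation}

\begin{theorem}\label{t:exact}
For all $\alpha\in\mathbb C$ and $u>0$ there are functions $A,B$, analytic in $Z$, such that $y_j=AY_j+u^{-2}B\vartheta Y_j$ for $j=1,2$. In particular, $\gamma=1$ in \eqref{gamma}.
\end{theorem}

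\begin{proof}
Let $\mathsf M$ denote continuation from $\zeta$ to $\zeta e^{2\pi i}$. By \cite[Eq.~10.11.5]{DLMF}, $\mathsf MY_1=-iY_2$. This continuation carries a point near $-\xi_1$ to its negative, so uniqueness in \eqref{rec} gives $\mathsf My_1=-iy_2$. Both equations have exponents $\pm\frac12\mu$ at $\zeta=0$. Thus $\mathsf M^2-2\cos(\mu\pi)\mathsf M+1=0$ on both solution spaces. It follows that $\mathsf M$ multiplies the rows $(Y_1,Y_2)$ and $(y_1,y_2)$ by the same matrix
\begin{equation}\label{mono}
\begin{pmatrix}0&-i\\-i&2\cos\mu\pi\end{pmatrix}.
\end{equation}
Therefore
\[
T=\begin{pmatrix}y_1&y_2\\\vartheta y_1&\vartheta y_2\end{pmatrix}
\begin{pmatrix}Y_1&Y_2\\\vartheta Y_1&\vartheta Y_2\end{pmatrix}^{-1}
\]
is single-valued in $Z\setminus\{0\}$, with at most a pole at $0$.

It satisfies $\vartheta T=QT-TQ_0$, where $Q$ and $Q_0$ are the companion matrices of the two equations. These agree at $\zeta=0$, with eigenvalues $\pm\mu$. From the leading Laurent coefficient, a pole can occur only if $\mu$ is a nonzero integer. Such values of $u$ are isolated, and the Laurent coefficients are continuous in $u$. So there is never a pole, and we take $(A,u^{-2}B)$ to be the first row of $T$.

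Finally, \eqref{form} takes $H^{(1)}_\mu+H^{(2)}_\mu=2J_\mu$ to $\zeta^{\mu/2}$ times an analytic function. The images of the two Hankel functions are, up to a common factor, the solutions $w^{(1,2)}$ of \cite{D25}. Hence $\gamma=1$.
\end{proof}

When it acts on $(Y,Y'/u)$, the matrix $T$ becomes $GNG^{-1}$, with first row $(A,\beta B/u)$. Suppose that $\Xi$ contains the set $\rho<d$. Form a progressive path from the two horizontal segments in Definition~\ref{d:Z}, two vertical segments, and the lower boundary of $\Pi_{d/2}$. Every point of $\Xi\setminus\Pi_{d/2}$, or its negative, is reached from this path by a vertical excursion. With the excursion included, $\int|\hat\psi\,d\xi|\le8\pi/d$ and $\int|\phi\,d\xi|\le8M$. From \eqref{kappa}, \eqref{N} and the maximum principle we obtain
\begin{equation}\label{zero}
|A-1|+|\beta B/u|\le\frac{K_0}{d|u|}\qquad(\zeta\in Z,\ d|u|\ge1),
\end{equation}
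where $K_0$ depends only on an upper bound for $Md$.

By the \emph{strip case} we mean that
\[
\Xi=\{|\Im\xi|<\omega+D\},\qquad \omega=\tfrac12\pi|\Re\alpha|,\quad D>0 .
\]
For $0\le h<D$ let $\ell_h$ be the line $\Im\xi=-\omega-h$. Let $Z_h$ be the union of $\Delta_0$ and the image of $|\Im\xi|\le\omega+h$. If $h>0$, then $\ell_h$ is progressive whenever $\Re u\ge0$.

By \eqref{M} and the mean value inequality, $|\psi|$ has an integrable majorant at the ends of each closed substrip. So \eqref{volt}, with $\psi$ in place of $\hat\psi$, defines the same solution $y_1$ along all horizontal rays, and likewise for $y_2$. These solutions are analytic for $\Re u>0$ and continuous for $\Re u\ge0$, $u\ne0$. Theorem~\ref{t:exact} holds for these $u$, with the same proof.

For fixed $u$ the matrix $GNG^{-1}$ is bounded on $\ell_h$. Gronwall's inequality on vertical segments shows that its first row is bounded in $Z_h$. The maximum principle therefore applies to the unbounded region $Z_h$. In particular, in the strip case \eqref{zero} holds for $\Re u\ge0$.

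\section{Bounds for the coefficient recursion}\label{s:rec}

Substitution of \eqref{form} in \eqref{eqy} gives
\begin{equation}\label{AB}
\beta\frac{d(\beta B)}{d\zeta}=\cP A,\qquad u^2\frac{dA}{d\zeta}=\cP B,\qquad\text{where}\quad
\cP a=\tilde\psi a-\frac d{d\zeta}\Big(\zeta\frac{da}{d\zeta}\Big).
\end{equation}
For $F=a+\beta b$, with $a,b$ analytic in $Z$, define
\[
\cR F=\int_0^\zeta\cP b\,d\zeta+\int_{\alpha^2}^\zeta\frac{\cP a}{\beta}\,d\zeta .
\]
The second integral is an odd analytic function of $\beta$, so $\cR F$ has the same form as $F$. By \eqref{AB}, the function $F_*=(A+\beta B/u)/A(u,0)$ satisfies $F_*=1+u^{-1}\cR F_*$. Hence
\begin{equation}\label{neumann}
F_*=\sum_{j=0}^{n-1}\frac{\cR^j1}{u^j}+\frac{\cR^nF_*}{u^n}.
\end{equation}
Since $F_*$ is bounded, one estimate for $\cR^n$ will control both coefficients and remainders.

\begin{definition}\label{d:E}
Let $E=-E$ be a closed set containing $S$, possibly unbounded. Suppose each of its points is joined to $S$ by a polygonal line in $E$ with at most $L$ sides. Put $Z(E)=\Delta_0\cup\zeta(E\setminus S)$ and $E_s=\{\xi:\dist(\xi,E)\le s\}$. Let $d>0$ be such that $E_s\subset\Xi$ for all $s<d$.
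\end{definition}

\begin{lemma}\label{l:op}
There is a constant $c$, depending only on $L$, such that for all $n\ge0$
\[
\sup_{Z(E)}|\cR^nF|\le e^{c(1+Md)}\,\frac{(n+1)^c\,n!}{(2d)^n}\,\sup_Z|F| .
\]
\end{lemma}

\begin{proof}
Let $\|F\|_s$ be the supremum of $|F|$ on $E_s\setminus S$, and put $\cG F=\cR F+\frac12F'$.

\emph{Step 1: a bound for $\cG$.} We show that, with $c_1$ depending only on $L$,
\begin{equation}\label{Gb}
|\cG F|\le c_1(M+\epsilon^{-1})\|F\|_s\quad\text{on }E_s\setminus\Pi_\epsilon\qquad(0<3\epsilon\le s<d).
\end{equation}
Let $\cI=2\cR F+F'+2pF(-\xi)$. Differentiation, carried out separately for even and odd $F$, gives
\[
\cI'=\phi F+p'\{F(\xi)+F(-\xi)\}.
\]
Every point of $E_s\setminus\Pi_\epsilon$ is joined within this set to a fixed corner of $\Pi_\epsilon$ by at most $L+3$ segments. Let $\cI_0$ be the value of $\cI$ at that corner. By \eqref{pb} and \eqref{M}, $\cI-\cI_0$ obeys a bound of the form \eqref{Gb}.

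On $\partial\Pi_\epsilon$ Cauchy's inequality gives $|F'|\le\|F\|_s/\epsilon$. So $2\cR F-\cI_0$ obeys such a bound there, and hence on $\Delta_0$. The two values of $\cR F$ at $\beta=\pm\alpha$, where $\zeta=0$, have sum zero. Thus $\cI_0$ obeys the bound as well. Since $\cG F=\frac12\cI-pF(-\xi)$, we obtain \eqref{Gb}.

\emph{Step 2: convergence of the Borel series.} Fix $\epsilon$, put $K_1=c_1(M+\epsilon^{-1})$, and write $F_n=\cR^nF$. For $1\le k\le n$,
\[
F_n=(-\tfrac12)^kF_{n-k}^{(k)}+\sum_{j=0}^{k-1}(-\tfrac12)^j(\cG F_{n-1-j})^{(j)} .
\]
Apply Cauchy's inequality on disks of radius $r\le\epsilon$ centered in $E_s\setminus\Pi_{2\epsilon}$, and then the maximum principle in $\Pi_{2\epsilon}$. For $3\epsilon\le s<s+r<d$ this yields
\begin{equation}\label{kstep}
\|F_n\|_s\le\frac{k!}{(2r)^k}\|F_{n-k}\|_{s+r}+K_1\sum_{j=0}^{k-1}\frac{j!}{(2r)^j}\|F_{n-1-j}\|_{s+r}.
\end{equation}
We claim that for each $\lambda\in(0,1)$ there is a constant $K_2$ with
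\begin{equation}\label{claim}
\|F_n\|_s\le K_2\,n!\,\{2\lambda(d-s)\}^{-n}\qquad(n\ge0,\ 3\epsilon\le s<d).
\end{equation}
The choice $k=1$, $r=\epsilon(d-s)/d$ proves this for any finite range of $n$. Now fix $k$ with $\lambda^kk!\,e^kk^{-k}<\frac12$, and for large $n$ take $r=k(d-s)/n$. Insert the induction hypothesis in \eqref{kstep} and divide by the right side of \eqref{claim}. The first term becomes
\[
\lambda^kk!\Big(\frac nk\Big)^k\frac{(n-k)!}{n!}\Big(1-\frac kn\Big)^{k-n},
\]
which tends to $\lambda^kk!\,e^kk^{-k}$. The sum becomes $\cO(1/n)$, uniformly in $s$ and independently of $K_2$. This proves the claim.

Since $\epsilon$ and $\lambda$ are arbitrary, the series $v(\xi,t)=\sum F_n(\xi)t^n/n!$ converges in $\|\cdot\|_s$ for $0<s<d$ and $|t|<2(d-s)$. It satisfies $\partial_tv+\frac12v'=\cG v$. The bound \eqref{Gb} passes to $v$ from the partial sums.

\emph{Step 3: integration along characteristics.} Fix $d'<d$. For $0\le\tau<d'$ put
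\[
\mathsf m(\tau)=\sup_{|t|\le2\tau}\|v(\cdot,t)\|_{d'-|t|/2}.
\]
This is finite, by \eqref{claim} with $\lambda>d'/d$. Let $\epsilon=\frac13(d'-\tau)$ and $0<\delta\le\min(\epsilon,\tau)$. Suppose that $2(\tau-\delta)\le|t|\le2\tau$ and $\xi\in E_{d'-|t|/2}\setminus\Pi_{2\epsilon}$.

Move $t_1$ radially from $t$ to the circle $|t_1|=2(\tau-\delta)$. The point $\xi-\frac12(t-t_1)$ stays in $E_{d'-|t_1|/2}\setminus\Pi_\epsilon$, and the $t_1$ derivative of $v(\xi-\frac12(t-t_1),t_1)$ is $\cG v$. From \eqref{Gb} and the maximum principle,
\[
\mathsf m(\tau)\le\mathsf m(\tau-\delta)+2\delta c_1\Big(M+\frac3{d'-\tau}\Big)\mathsf m(\tau).
\]
Iterating and letting $\delta\to0$, we find $\mathsf m(\tau)\le e^{2c_1M\tau}(1-\tau/d')^{-6c_1}\mathsf m(0)$. The lemma follows from Cauchy's inequality on $|t|=2d'n/(n+1)$, on letting $d'\to d$.
\end{proof}

Characteristics in the Borel plane were used for LG expansions in \cite{DLS,N}. In Step 3 they are followed only for short times. The maximum principle then deals with those that would meet the critical points.

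\section{Main expansions}\label{s:main}

The determinant of $T$ is a ratio of Wronskians, and is independent of $\zeta$. Evaluating it at $\zeta=0$, we define
\begin{equation}\label{Lam}
\Lambda^2=\det T=A(u,0)^2-\frac{\alpha^2}{u^2}B(u,0)^2,\qquad \cA=\frac A\Lambda,\qquad \cB=\frac B\Lambda,
\end{equation}
with $\Lambda$ near $1$ for large $u$. If $F_*^\pm$ are the values of $F_*$ at $\beta=\pm\alpha$, then
\begin{equation}\label{norm}
\cA+\beta\cB/u=F_*\,(F_*^+F_*^-)^{-1/2}.
\end{equation}
Replace $F_*$ on the right by the formal series $\sum u^{-n}\cR^n1$, and denote the result by $\sum\mathrm C_nu^{-n}$. By parity, $\mathrm C_{2s}=\mathrm A_s(\zeta)$ and $\mathrm C_{2s+1}=\beta\mathrm B_s(\zeta)$, where $\mathrm A_s$ and $\mathrm B_s$ are analytic in $Z$ and $\mathrm A_0=1$. Define error terms by
\begin{equation}\label{exp}
\cA=\sum_{s=0}^{k-1}\frac{\mathrm A_s}{u^{2s}}+\varepsilon_{2k},\qquad
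\cB=\sum_{s=0}^{k-1}\frac{\mathrm B_s}{u^{2s}}+\frac u\beta\,\varepsilon_{2k+1}.
\end{equation}

These are the expansions of \cite[\S4]{D25}. Indeed, the functions there are $A_\mu=(\frac12\pi u)^{1/2}A$ and $B_\mu=(2\pi/u)^{1/2}B$. Evaluating $\Lambda^2=\det N$ at $\xi_1$ by the LG expansions of \cite[\S2]{D25} gives $\ln\Lambda\sim\sum\lambda_{2s+1}u^{-2s-1}$, which is the exponent of the prefactor used there. So $\mathrm A_s$ and $\mathrm B_s$ can be computed by the recursions of that paper.

By \eqref{zero}, \eqref{neumann} and Lemma~\ref{l:op}, the remainders of $F_*$ have factorial bounds. We check that \eqref{norm} preserves them. Rescale $\xi$, $\alpha$ and $1/u$ so that $2d=1$, and let $w_n=(n+1)^{c+1}n!$. For a function $\Phi\sim\sum\Phi_ju^{-j}$ defined for $|u|\ge u_1$, put
\[
\|\Phi\|=\sup_{n,u}\frac{|u|^n}{w_n}\Big|\Phi-\sum_{j<n}\Phi_ju^{-j}\Big| .
\]
This norm is complete, and it does not increase with $u_1$. It is submultiplicative up to a constant, because $\sum_jw_jw_{n-j}=\cO(w_n)$. Also $\|u^{-j}\|\le e^{u_1}u_1^{-j}$.

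Lemma~\ref{l:op} bounds $\|F_*\|$ and $\|u(F_*-1)\|$ uniformly on $Z(E)$. Hence $F_*^+F_*^-=1+\Phi/u$ with $\|\Phi\|$ bounded. The binomial series for $(1+\Phi/u)^{-1/2}$ therefore converges in norm once $u_1$ is large enough, in terms of $L$ and $Md$. So \eqref{norm} has bounded norm. Taking even and odd parts in $\beta$ bounds the $\varepsilon_n$.

To remove the factor $\beta$ for odd $n$, apply this result with $E_s$ and $d-s$ in place of $E$ and $d$, where $s=d/(n+2)$. We have $|\beta|\ge s$ where $\rho\ge s$, and the maximum principle bounds $\varepsilon_n/\beta$ elsewhere. This costs a factor of at most $e(n+2)/d$. After enlarging $c$, we have proved our main result.

\begin{theorem}\label{t:main}
Let $\alpha$ be any complex number, and let $Z,M,E,L,d$ be as in Definitions~\ref{d:Z} and~\ref{d:E}. Put $\mathcal C^{(0)}_\mu=2J_\mu$ and $\mathcal C^{(1,2)}_\mu=H^{(1,2)}_\mu$. For $u>0$ equation \eqref{ode} has solutions
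\[
w^{(j)}=\Big(\frac{\zeta-\alpha^2}{f(\alpha,z)}\Big)^{1/4}\Big\{A\,\mathcal C^{(j)}_\mu(u\zeta^{1/2})+\frac{2\zeta B}{u^2}\frac{\partial\,\mathcal C^{(j)}_\mu(u\zeta^{1/2})}{\partial\zeta}\Big\}\qquad(j=0,1,2),
\]
with $A,B$ analytic in $Z$. Here $z^{-(1+\mu)/2}w^{(0)}$ is analytic at $z=0$, the solutions $w^{(1,2)}$ are recessive at $\pm\xi_1$ in the sense of \eqref{rec}, and $w^{(0)}=w^{(1)}+w^{(2)}$.

There is a constant $c$ depending only on $L$, and a constant $K$ depending only on $L$ and an upper bound for $Md$, such that the error terms in \eqref{exp} satisfy
\begin{equation}\label{main}
|\varepsilon_n|\le K\,\frac{(n+1)^c\,n!}{(2d|u|)^n}\qquad(n\ge0,\ \zeta\in Z(E),\ d|u|\ge K).
\end{equation}
For odd $n$ the same bound holds for $d\,|\varepsilon_n/\beta|$. In the strip case all these statements hold for $\Re u\ge0$, $u\ne0$.
\end{theorem}

With $n=2d|u|+\cO(1)$ the error is $\cO\{(d|u|)^{c+1/2}e^{-2d|u|}\}$. This holds at the pole and at the turning point, however near or far apart they are.

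We next use Nevanlinna's theorem \cite{So}. Suppose a function is analytic for $\Re u>u_1$, with remainders that are $\cO\{n!/(R|u|)^n\}$ uniformly in $n$ and $u$. Then it is the Borel sum of its expansion, and the Borel transform is analytic within distance $R$ of the positive real axis. Take $E=\{|\Im\xi|\le\omega+h\}$ and $d=D-h$ in Theorem~\ref{t:main}. By parity we obtain the following.

\begin{corollary}\label{c:borel}
In the strip case let $\zeta\in Z_h$, $0\le h<D$. Then for $\Re u>K/(D-h)$
\[
\cA=1+\int_0^\infty e^{-ut}\sum_{s=1}^\infty\frac{\mathrm A_st^{2s-1}}{(2s-1)!}\,dt,\qquad
\cB=u\int_0^\infty e^{-ut}\sum_{s=0}^\infty\frac{\mathrm B_st^{2s}}{(2s)!}\,dt .
\]
Both series converge for $|t|<2(D-h)$ and are continued analytically to $|\Im t|<2(D-h)$.
\end{corollary}

By \eqref{rec}, $\Lambda^{-1}$ is the limit of $\cA-\beta\cB/u$ as $\Re\xi\to+\infty$. It therefore inherits the bounds, and its expansion is also Borel summable.

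\subsection{Explicit error bounds}

In the strip case the remainders can be written exactly as Stieltjes transforms, a device used for exponential asymptotics in \cite{B}. Analyticity at the pole makes the density depend on a single scalar, which can be estimated on a line far from the critical points.

\begin{theorem}\label{t:expl}
In the strip case let $0\le h<h_1<D$, and put
\[
d=h_1-h,\qquad V=\int_{\ell_{h_1}}|\phi\,d\xi|,\qquad u_0=20\max(V,1/h_1).
\]
Then for all $\alpha\in\mathbb C$, $\zeta\in Z_h$, $n\ge2$, $\Re u>0$ and $|u|\ge2u_0$,
\begin{equation}\label{expl}
|\varepsilon_n|\le\frac V{|u|^n}\Big\{6300\,\chi\,\frac{(n-2)!}{(2d)^{n-1}}+9u_0^{n-1}\Big\}.
\end{equation}
Here $\chi=1$ if $|\arg u|\le\frac14\pi$, and $\chi=|\csc(2\arg u)|$ otherwise.
\end{theorem}

\begin{proof}
Let $\Re u\ge0$ and $|u|\ge u_0$. On $\ell_{h_1}$ we have $\eta^2\le e^{\pi/20}$, so \eqref{kappa} gives $\kappa\le2$. The right side of \eqref{N} is at most $\theta=1.21V/|u|\le0.0605$. The eigenvalues of $N$ lie within $\theta$ of $1$, and so $\|N/\Lambda-I\|\le(1+\sqrt2)\theta/(1-\theta)$. Thus the unimodular matrix $\cT=GNG^{-1}/\Lambda$ satisfies
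\begin{equation}\label{Tb}
\|\cT^{\pm1}-I\|\le6.3V/|u|\le0.315\quad\text{on }\ell_{h_1}.
\end{equation}
Let $\mathbf a=(\cA,\beta\cB/u)$ be its first row. By the maximum principle, $|\mathbf a-(1,0)|\le6.3V/|u|$ throughout $Z_{h_1}$.

Now take $u=ik$ with $k\ge u_0$. Equation \eqref{eqy} depends only on $u^2$. So the matrices $\cT_\pm$ constructed at $\pm ik$, both made to act on $(Y,Y'/u)$, transform the same two systems. Hence $X=\cT_-^{-1}\cT_+$ maps Bessel solutions to Bessel solutions. By Theorem~\ref{t:exact} it commutes with $\mathsf M$. Its matrix in the basis $Y_1,Y_2$ is therefore a linear combination of $I$ and \eqref{mono}. In other words,
\begin{equation}\label{jump}
G^{-1}XG=aI+b\begin{pmatrix}-i\cos\mu\pi&e^{-2u\xi}\\e^{2u\xi}&i\cos\mu\pi\end{pmatrix},\qquad a^2-b^2\sin^2\mu\pi=1,
\end{equation}
with $a$ and $b$ independent of $\xi$. Note that $|\cos\mu\pi|$ and $|\sin\mu\pi|$ are at most $e^{2k\omega}$, and that $|e^{2u\xi}|=e^{2k(\omega+h)}$ on $\ell_h$.

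On $\ell_{h_1}$, \eqref{Tb} gives $\|X-I\|\le15V/k\le\frac34$. The lower left entry of \eqref{jump} then shows that
\[
b_1:=|b|e^{2k\omega}\le30(V/k)e^{-2kh_1}\le1 .
\]
Taking the trace gives $|a-1|\le\frac34$. Hence $|a-1|\le b_1^2/|a+1|\le b_1$.

Next use \eqref{jump} on $\ell_{h'}$, where $h'=\max\{h,3/(2k)\}<h_1$. There $\kappa\le\frac{25}9e^{2\pi/3}$, and so
\[
\|X-I\|\le\kappa b_1(2+e^{2kh'})\le500\,b_1e^{2kh}.
\]
Since $\mathbf a_+-\mathbf a_-=\mathbf a_-(X-I)$ and $|\mathbf a_-|\le1.315$, we get
\begin{equation}\label{jb}
|\mathbf a_+-\mathbf a_-|\le19725\,(V/k)\,e^{-2kd}.
\end{equation}
This holds on $\ell_{h'}$, and hence in $Z_h$.

Let $\Phi(u)$ be $\cA-1$ for even $n$ and $\beta\cB/u$ for odd $n$. Extend it to $\Re u<0$ as an even or odd function, respectively. Let $\Gamma$ be the positively oriented boundary of the two regions $|v|>u_0$, $\pm\Re v>0$, with the two sides of each imaginary ray taken together. Apply Cauchy's formula, expand the kernel in powers of $v/u$, and use parity. By uniqueness of asymptotic expansions,
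\begin{equation}\label{stiel}
\varepsilon_n=\frac1{2\pi i\,u^n}\int_\Gamma\frac{\Phi(v)\,v^{n-1}}{v^2/u^2-1}\,dv .
\end{equation}
On the rays the denominator has modulus at least $1/\chi$, and \eqref{jb} gives the first term of \eqref{expl}, since $19725/\pi<6300$. On the circle the modulus is at least $\frac34$ and $|\Phi|\le6.3V/u_0$. This gives the second term.
\end{proof}

The numerical constants are crude, but the order in $n$ is correct. To see this, let $n=2s+1$ be large. Take $h=h_1/n$, use $|\beta|\ge h$ on $\ell_h$, and let $u\to\infty$. If $Vh_1\le1$, then \eqref{expl} gives
\begin{equation}\label{B0}
|\mathrm B_s(0)|\le\text{const}\cdot V\,(n-1)!/(2h_1)^n .
\end{equation}

Now let $\alpha=0$, $h_2=h_1(1+1/n)$ and $\phi=\tau\{(h_2+i\xi)^{-2}+(h_2-i\xi)^{-2}\}$, with $\tau>0$ small. Then $V\le2\pi\tau n/h_1$ and $\cR1=\frac12\int_0^\xi\phi\,d\xi$. When $\tau=0$ we have $\cR^2\xi=0$ and
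\[
\cR^2\xi^{2j+1}=\frac{2j^3}{2j-1}\,\xi^{2j-1},\qquad \frac{2j^3}{2j-1}\ge\frac{2j(2j+1)}4\qquad(j\ge1).
\]
Therefore, to first order in $\tau$,
\[
|\mathrm B_s(0)|\ge\frac{|\phi^{(n-1)}(0)|}{2^n}=\frac{2\tau\,n!}{2^nh_2^{n+1}}\ge\frac V{4\pi}\,\frac{(n-1)!}{(2h_1)^n}.
\]
This matches \eqref{B0}. So the factor $6300$ in \eqref{expl} cannot be replaced by one that tends to $0$ as $n\to\infty$.

\section{Converse results}\label{s:conv}

We now show that the rate in \eqref{main} is optimal for each individual equation. Call a pole of $\psi$ \emph{apparent} if all solutions of \eqref{eqW} are meromorphic there, for every $u$.

We use the analytic Fredholm theorem \cite{St}. It states that if $\mathsf K(x)$ is an analytic family of compact operators on a domain, and $I-\mathsf K(x)$ is invertible at one point, then the inverse is meromorphic. Part (ii) of the next lemma adapts the Gelfand--Levitan equation \cite{GL} to complex arguments. The function $q$ in it is, up to scaling, a primitive of Simon's $A$-function \cite{Si}.

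\begin{lemma}\label{l:GL}
Let $\psi(x)$ be analytic at $x=0$. Let $e^{-ux}\sum v_n(x)u^{-n}$ be the formal solution of $W_{xx}=(u^2+\psi)W$ with $v_0=1$ and $v_n(0)=0$ for $n\ge1$. Put $v(x,t)=\sum v_n(x)t^n/n!$ and $q(t)=v_x(0,t)$. Let $\Sigma$ be a domain that is star-shaped about $0$.

\emph{(i)} If $\psi$ is analytic in $\Sigma$, then $q$ is analytic in $2\Sigma$.

\emph{(ii)} If $q$ is analytic in $2\Sigma$, then $\psi$ is meromorphic in $\Sigma$, with only apparent poles.
\end{lemma}

\begin{proof}
The recursion for the $v_n$ reads $v_{xx}-2v_{xt}=\psi v$, with $v(x,0)=v(0,t)=1$. Equivalently,
\[
v(x,t)=1-\frac12\int_0^x\!\!\int_0^t\psi\big(x_1+\tfrac12(t-s)\big)\,v\big(x_1+\tfrac12(t-s),s\big)\,ds\,dx_1 .
\]
Successive approximations use $\psi$ only in the parallelogram with vertices $0$, $x$, $\frac12t$, $x+\frac12t$. They converge locally uniformly as long as $\psi$ is analytic on it. This proves (i), and shows that $v$ is always analytic near $(0,0)$.

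For (ii), take $x>0$ and $t$ real, both small, and let $\Theta$ be the Heaviside function. Then $U=v(x,t-x)\Theta(t-x)$ is a weak solution of $U_{xx}-U_{tt}=\psi U$. Its Cauchy data $(U,U_x)$ at $x=0$ are $(\Theta,\,q\Theta-\Theta_t)$.

Let $U_0$ and $U_1$ be the solutions with data $(\Theta,0)$ and $(0,\Theta_t)$. By d'Alembert's formula and iteration, $U_1$ is even in $t$, vanishes for $|t|>x$, and is continuous for $|t|\le x$ with $U_1(x,\pm x)=\frac12$. Also $U_0$ vanishes for $t<-x$, and $U_0(x,t)+U_0(x,-t)$ is independent of $t$. By uniqueness, $U=U_0-U_1+(q\Theta)*U_1$. Since $U=0$ for $|t|<x$,
\begin{equation}\label{U0}
U_0(x,t)=U_1(x,t)-\int_{-x}^tq(t-s)U_1(x,s)\,ds\qquad(|t|<x).
\end{equation}
Add the same equation at $-t$, and fix the constant by letting $t\to x$. The result is
\[
2U_1(x,t)=1+\int_{-x}^x\{q(|t-s|)-q(x-s)\}U_1(x,s)\,ds .
\]

With $t=x\tau$ and $s=x\tau_1$ this is a Fredholm equation on $C[-1,1]$. Its kernel $\frac12x\{q(x|\tau-\tau_1|)-q(x(1-\tau_1))\}$ is analytic for $x\in\Sigma$ and vanishes at $x=0$. So $U_1(x,x\tau)$ continues meromorphically to $\Sigma$, and by \eqref{U0} so does $U_0(x,x\tau)$.

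The transforms $\int e^{-ut}\,d_tU_0$ and $\int e^{-ut}U_1\,dt$ are the solutions of the differential equation with initial data $(1,0)$ and $(0,1)$. They are therefore meromorphic in $\Sigma$ for all $u$, and so is $\psi=W_{xx}/W-u^2$.
\end{proof}

\begin{theorem}\label{t:rate}
Let $\alpha\in\mathbb C$, and let $E=-E$ be a compact convex set with $S$ in its interior. Assume only that $\tilde\psi$ is analytic in a neighborhood of $Z(E)$. Let $d_*\le\infty$ be the supremum of the $d$ for which $\psi$ continues meromorphically to $E_d\setminus S$ with only apparent poles. Then
\[
\limsup_{n\to\infty}\Big(\frac1{n!}\max_{Z(E)}|\mathrm C_n|\Big)^{1/n}=\frac1{2d_*}.
\]
In particular, no bound of the form \eqref{main} holds on $Z(E)$ with $d>d_*$.
\end{theorem}

\begin{proof}
Consider the formal series $\sum c_nu^{-n}$ for which $\sum c_nt^n/n!$ is analytic in a given star-shaped domain. By convolution along rays, they form an algebra. It contains the reciprocals and square roots of its elements with $c_0\ne0$.

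Suppose first that the upper limit is less than $1/(2r)$. Let $\xi_2\notin S$ be an interior point of $E$. Let $\Sigma$ be the set of $x$ such that $|x|<r$ and $[\xi_2,\xi_2+x]$ avoids $S$. The series for $\cA$, $\beta\cB/u$ and their derivatives at $\xi_2$ belong to the algebra of $2\Sigma$. By Lemma~\ref{l:GL}(i), applied to $\hat\psi$, so does the LG series for $Y_1'/(uY_1)$. By \eqref{form} the same is true of the LG series for $y_1'/(uy_1)$. Lemma~\ref{l:GL}(ii) now continues $\psi$ to $\xi_2+\Sigma$, with only apparent poles.

Take $\xi_2$ close to $\partial E$. We see that $\psi$ continues in this way to a neighborhood of each outward normal to $E$ of length less than $r$. Every point outside $E$ lies on exactly one normal, so the continuation is single-valued. Hence $d_*\ge r$.

For the opposite inequality let $d<d_*$. We first bound the orders of the poles of $\cR^n1$ by Darboux transformations, as in \cite{DG}. An apparent pole is a regular singularity with integer exponents $-l$ and $l+1$. Here $l\ge1$, since a simple pole of $\psi$ would produce a logarithm. Let $W_0$ be a solution with exponent $-l$ at some fixed $u=u_1$.

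For $u^2\ne u_1^2$, the map $W\mapsto W'-(W_0'/W_0)W$ is a bijection onto the solutions for the potential $\psi-2(\ln W_0)''$. These solutions are meromorphic, and $l$ is lowered by one. The inverse map raises pole orders by at most one. After $l$ steps the potential is regular. Thus all coefficients of the formal LG solutions have poles of order at most $l$. Solving the two equations \eqref{form} for $A$ and $B$ shows that the same is true of every $\cR^n1$. Let $l$ now be the largest such order in $E_d$.

We repeat Steps 1 and 2 of Lemma~\ref{l:op} with $F=1$ and $\epsilon$ small, making two changes. First, disks of radius $\epsilon$ about the poles are omitted from the norms and avoided by the paths. Second, $\dist(\xi,E)$ is replaced by $\theta(\dist(\xi,E))$. Here $\theta(0)=0$, and $\theta$ has slope $0$ within $2\epsilon$ of the distance of each pole from $E$, and slope $1$ elsewhere.

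Each new sublevel set contains or misses each disk of radius $2\epsilon$ about a pole. The $r$-neighborhood of the set at level $s$ still lies in the set at level $s+r$. The bound \eqref{Gb} holds with some constant. In the disk about a pole $\xi_*$, apply the maximum principle to $(\xi-\xi_*)^l\cR^n1$. This gives \eqref{kstep} with an extra factor $2^l$, which is absorbed by taking $k$ larger.

Thus \eqref{claim} holds with $d$ replaced by $\theta(d)=d-\cO(\epsilon)$. It follows that $\sum t^n\cR^n1/n!$ converges uniformly on $Z(E)$ for $|t|<2d$. The normalization \eqref{norm} preserves this, so the upper limit is at most $1/(2d)$.

The last assertion follows on letting $u\to\infty$ in \eqref{main}.
\end{proof}

Both \cite{D25} and Theorem~\ref{t:main} require regularity throughout $\Delta_0$, a region that grows with $\alpha$. For $\alpha>0$ this is forced, up to poles, by the conclusion at $\zeta=0$ alone. The proof uses the inverse method of Gasymov \cite{Ga}; see also \cite{PT}.

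\begin{proposition}
Let $\alpha>0$ and let $\tilde\psi$ be analytic at $0$. Suppose that for all large integers $\mu$ there are $A,B$, analytic at $0$, for which \eqref{form} takes every Bessel solution to a solution of \eqref{eqy}. If $A(u,0)\to1$ and $B(u,0)=o(u)$, then $\tilde\psi$ continues meromorphically to the interior of $\Delta_0$.
\end{proposition}

\begin{proof}
Choose the branch with $\beta=\alpha$ at $\zeta=0$. By the mapping in Lemma~\ref{l:map}, $x=e^{2\xi/\alpha}$ takes the interior of $\Delta_0$ conformally onto $|x|<1$. Near $0$ we have $x\sim-e^2\zeta/(4\alpha^2)$ and $\psi=\sum_{j\ge1}\psi_jx^j$.

Equation \eqref{eqW} has the solution $x^{\mu/2}m(\mu,x)$, where $m=\sum m_kx^k$, $m_0=1$ and
\[
k(k+\mu)m_k=\tfrac14\alpha^2\sum_{j=1}^k\psi_jm_{k-j}.
\]
For $k\ge1$ the coefficient $m_k$ is rational in $\mu$, with simple poles, and vanishes at infinity. The residue of $m$ at $\mu=-n$ satisfies the same recursion, so it equals $s_nx^nm(n,x)$ for some constant $s_n$. Partial fractions give the identities of formal power series
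\begin{equation}\label{gas}
m(j,x)=1+\sum_{n=1}^\infty\frac{s_nx^n}{j+n}\,m(n,x)\qquad(j=1,2,\dots).
\end{equation}

For $\mu=n$, a solution with leading term $x^{-n/2}$ has leading logarithmic term $s_nx^{n/2}\ln x$. When $\tilde\psi=0$, the Bessel series gives $|s_n|=(n/e)^{2n}/\{n!(n-1)!\}$, which tends to $1/(2\pi)$. The map \eqref{form} multiplies these two leading terms by $A(u,0)\mp\alpha B(u,0)/u$, respectively. Hence the $s_n$ are bounded.

The operator in \eqref{gas} is therefore compact on $\ell^\infty$ and analytic for $|x|<1$, and it vanishes at $x=0$. So $m(1,x)$ is meromorphic in $|x|<1$, and so is $\psi$.
\end{proof}

\section{Associated Legendre functions}\label{s:leg}

As in \cite[\S5]{D25}, put $u=\nu+\frac12$, $\mu=u\alpha$ and $\sigma=(1-\alpha^2)^{1/2}$, with $0\le\alpha<1$. For the associated Legendre equation in the variable $t=1-z$,
\[
\xi=i\omega+\int_\sigma^t\frac{(v^2-\sigma^2)^{1/2}}{v^2-1}\,dv,\qquad \omega=\tfrac12\pi\alpha .
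\]
This maps the upper half-plane onto the strip $0<\Im\xi<\pi$ with the half-strip $\Re\xi\le0$, $\omega\le\Im\xi\le\pi-\omega$ removed. Below $\Im\xi=\pi-\omega$, the image coincides with that of a half-plane of $\zeta$ under \eqref{xi}. By reflection, $t\mapsto\zeta$ is conformal in the corresponding region.

Moreover $\psi=\cO(t^{-2})$ at infinity, so $\phi=\cO(\xi^{-2})$. We are thus in the strip case for every $D<\pi(1-\alpha)$. The half-plane $\Re t\ge0$ corresponds to $Z_h$ with $h=\frac12\pi(1-\alpha)$.

It is shown in \cite[\S5]{D25} that $\mathsf P_\nu^{-\mu}$ and $-2\mathsf Q_\nu^{-\mu}/\pi$ correspond under \eqref{form} to the Bessel functions $J_\mu$ and $Y_\mu$, with the same positive constant. With the normalization \eqref{Lam}, the Wronskian \cite[Eq.~14.2.4]{DLMF} determines that constant, and
\begin{equation}\label{leg}
\mathsf P^{-\mu}_\nu(t)=\Big\{\frac{\Gamma(\nu-\mu+1)}{\Gamma(\nu+\mu+1)}\Big\}^{1/2}\Big(\frac{\zeta-\alpha^2}{\sigma^2-t^2}\Big)^{1/4}
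\Big\{\cA J_\mu(u\zeta^{1/2})+\frac{2\zeta\cB}{u^2}\frac{\partial J_\mu(u\zeta^{1/2})}{\partial\zeta}\Big\}.
\end{equation}
By Corollary~\ref{c:borel}, this is an identity for large $u$ when $\cA$ and $\cB$ are read as the Borel sums of their expansions. It holds beyond the half-plane $\Re t\ge0$, up to the Stokes curves that run from $t=-\sigma$ to infinity.

The point $t=-\sigma$ corresponds to $\xi=\pm i(\pi-\omega)$. Equation \eqref{eqW} has a solution with exponent $\frac16$ there ($\frac12$ if $\alpha=0$), so this singularity is not apparent. Apply Theorem~\ref{t:main} in the half-plane, and Theorem~\ref{t:rate} on the rectangle $|\Re\xi|\le1$, $|\Im\xi|\le\frac12\pi$. Together they give
\[
\limsup_{n\to\infty}\Big(\frac1{n!}\sup_{\Re t\ge0}|\mathrm C_n|\Big)^{1/n}=\frac1{\pi(1-\alpha)} .
\]
For fixed $\alpha$ and $\epsilon>0$, optimal truncation therefore gives errors $\cO\{e^{-(1-\epsilon)\pi(\nu-\mu)}\}$ in $\cA$ and $\cB$, uniformly for $\Re t\ge0$. The factor $1-\alpha$ quantifies the loss of accuracy between $\alpha=0.5$ and $\alpha=0.9$ seen in the computations of \cite{D25}.

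\end{document}
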